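# Minimizing movements with nonlinear mobility converge to entropy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservation law $\partial_t u=\operatorname{div}(m(u)\nabla(V+W*u))$ is formally a gradient flow for the transport distance with mobility $m$. Its solutions form shocks, and weak solutions are not unique. We prove that the associated JKO scheme converges strongly to Kruzhkov entropy solutions, in every dimension and for every strictly concave Lipschitz saturating mobility. For $C^2$ uniformly concave mobilities and $BV$ data, the $L^1$ error is $O(\sqrt\tau)$, and this rate is optimal. The main tool is an entropy inequality for a single JKO step.

## 1. Introduction

### Setting

We normalize the maximal density to $1$ and assume throughout:

**(H)** The mobility $m:[0,1]\to[0,\infty)$ is strictly concave and $L$-Lipschitz, with $m(0)=m(1)=0$. The potentials $V,W\in C^4(\mathbb R^d)$ have bounded derivatives of orders $1$ to $4$, and $W$ is even.

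For the rate we also assume:

**(H+)** $m\in C^2([0,1])$ and $m''<0$ on $[0,1]$.

Let $\mathcal X$ be the set of measurable $\rho:\mathbb R^d\to[0,1]$ with $\int(1+|x|^2)\rho<\infty$. We write $\iint$ for integration over $(0,\tau)\times\mathbb R^d$. A *path* from $\rho_0\in\mathcal X$ to $\rho_1$ is an integrable pair $(\rho,j)$ with $0\le\rho\le1$ and

$$\int\rho_1\psi(\tau)-\int\rho_0\psi(0)=\iint(\rho\,\psi_t+j\cdot\nabla\psi)\qquad\forall\,\psi\in C^1_c([0,\tau]\times\mathbb R^d).\tag{1}$$

By approximation, (1) then holds for every Lipschitz $\psi$. The distance of [DNS, LM] is given by

$$\frac{\mathbb W_m^2(\rho_0,\rho_1)}{2\tau}=\inf_{\text{paths}}\iint\frac{|j|^2}{2m(\rho)},$$

with $0/0=0$ and $|j|^2/0=\infty$ for $j\ne0$. Given $\rho^0\in\mathcal X$, the JKO scheme [JKO] is

$$\rho^{n+1}\in\operatorname*{argmin}_{\rho\in\mathcal X}\Big\{\frac{\mathbb W_m^2(\rho^n,\rho)}{2\tau}+\int V\rho+\frac12\int(W*\rho)\rho\Big\}.\tag{2}$$

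Put $t_n=n\tau$ and $\rho_\tau(t)=\rho^n$ for $t\in(t_{n-1},t_n]$. The formal limit as $\tau\to0$ is

$$\partial_tu=\operatorname{div}\big(m(u)\nabla(V+W*u)\big).\tag{3}$$

For a given $P(t,x)$, an *entropy solution with potential $P$* is a function $u\in C([0,\infty);L^1)$ with $0\le u\le1$ such that, for all $k\in[0,1]$ and in the sense of distributions,

$$\begin{gathered}\partial_tu=\operatorname{div}(m(u)\nabla P),\\ \partial_t|u-k|\le\operatorname{div}\big(\operatorname{sgn}(u-k)(m(u)-m(k))\nabla P\big)+\operatorname{sgn}(u-k)\,m(k)\Delta P.\end{gathered}\tag{4}$$

It is an entropy solution of (3) if $P=V+W*u$. We write $\|u\|_{BV}=\|u\|_1+|Du|(\mathbb R^d)$.

### Results

**Theorem 1.** *Let $d\ge1$, assume (H), and let $\rho^0\in\mathcal X$. Choose the minimizers in (2) arbitrarily.*

1. *Every sequence $\tau\to0$ has a subsequence along which $\rho_\tau(t)\to u(t)$ in $L^1$, locally uniformly in $t$. The limit $u$ is an entropy solution of (3) with $u(0)=\rho^0$.*
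2. *If $W=0$ or $\rho^0\in BV$, the entropy solution is unique and the whole family converges.*
3. *If (H+) holds and $\rho^0\in BV$, then for small $\tau$*
$$\sup_{0\le t\le T}\|\rho_\tau(t)-u(t)\|_{1}\le C\sqrt\tau,$$
*where $C$ depends only on $d,m,V,W,T$ and a bound for $\|\rho^0\|_{BV}$.*
4. *This rate is optimal. Let $d=1$, $m(r)=r(1-r)$, $V=-x$ and $W=0$. There is $c>0$ such that, for every small $\tau$ with $1/\tau\in\mathbb N$, some datum in a fixed bounded subset of $BV$ gives $\|\rho_\tau(1)-u(1)\|_1\ge c\sqrt\tau$.*

**Theorem 2.** *Assume (H) and $W=0$. For small $\tau$, the map $S:\rho^n\mapsto\rho^{n+1}$ satisfies*
$$\|(S\rho_0-S\tilde\rho_0)_+\|_1\le\|(\rho_0-\tilde\rho_0)_+\|_1\qquad\text{for all }\rho_0,\tilde\rho_0\in\mathcal X.$$

### Previous results

Di Marino, Portinale and Radici [DPR] proposed, for $d=1$, a commuting diagram joining four objects: a JKO scheme for $N$ particles, a particle ODE, the scheme (2), and the equation (3). Three of its sides have been studied.

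- They proved that the particle scheme converges to (2) along subsequences as $N\to\infty$, at fixed $\tau$.
- Particle ODEs converge to entropy solutions [DR, DFR, FT]. Fagioli and Tse [FT] also obtain an energy–dissipation balance in continuous time.
- Caponi, Di Francesco and Radici [CDR] recently established the limit $\tau\to0$ at fixed $N$ for decreasing potentials. They describe a counterpart of Kruzhkov's condition at the level of the JKO scheme as still under study.

Theorem 1 proves the fourth side, from (2) to (3), which was left open in [DPR]. To my knowledge it is new even for the one-dimensional traffic model in part 4. Combined with [DPR], it identifies the iterated limit $N\to\infty$, then $\tau\to0$, of their particle scheme as an entropy solution.

The closest selection results are those of Otto [O] and Gigli–Otto [GO]. They obtain one-dimensional entropy solutions of Burgers type for a linear potential and a different metric, built from the classical Wasserstein distances of two phases. Other convergence results rely on a diffusive or gradient term in the energy, for example [LMS] for nonlinear mobility and [DM] for linear mobility. Contraction and comparison principles for JKO schemes with static transport costs are due to Jacobs–Kim–Tong [JKT] and Léger–Sylvestre [LS]. For the well-posedness of equations such as (3), which is not the point here, see [CdC, PR].

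### Method

The energy in (2) gives no strong compactness. We work instead with the dual potential $\phi(t,x)$ of one step. We construct an increasing family $\Pi(t,x,k)$ of solutions of the dual Hamilton–Jacobi equation with the density frozen at $k$, and define an auxiliary density $\kappa$ by $\phi=\Pi(t,x,\kappa)$. Testing the continuity equation with increasing functions of $\kappa$ gives entropy inequalities with an explicit dissipation (Proposition 5). This dissipation absorbs the errors made in replacing $\rho$ by $\kappa$.

The family $\Pi$ is in the spirit of Weierstrass's fields of extremals. The comparison with the exact solution follows Kuznetsov [Ku], in the kinetic form of [LPT, P]. Our test function is suggested by Brenier's transport–collapse scheme [B].

## 2. One step and its regularization

We use these standard facts [DNS, LM]: the infimum defining $\mathbb W_m$ is attained when finite, and $\mathbb W_m^2$ is convex and weakly lower semicontinuous. Since $m(r)\le Lr$, we also have $\mathbb W_2^2\le L\,\mathbb W_m^2$. Here $\mathbb W_1,\mathbb W_2$ are the usual Wasserstein distances. The energy is $\mathbb W_1$-Lipschitz and $\mathbb W_2$-balls are $\mathbb W_1$-compact, so minimizers in (2) exist.

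**Lemma 3.** *Let $\Phi$ be Lipschitz and $\rho_0\in\mathcal X$. The functional*
$$\rho_1\mapsto\frac{\mathbb W_m^2(\rho_0,\rho_1)}{2\tau}+\int\Phi\rho_1$$
*has a unique minimizer $S_\Phi\rho_0$, and every minimizing sequence converges to it weakly in $L^1$. Every solution of (2) satisfies*
$$\rho^{n+1}=S_{\Phi_n}\rho^n,\qquad\Phi_n=V+W*\rho^{n+1},\qquad\mathbb W_2(\rho^n,\rho^{n+1})\le C\tau.\tag{5}$$

*Proof.* Minimizing sequences are tight and bounded by $1$. They are therefore relatively weakly compact in $L^1$, and their limit points are minimizers.

Let $(\rho,j)$ and $(\tilde\rho,\tilde j)$ be minimizing paths, with midpoint $(\hat\rho,\hat j)$. By minimality, equality holds a.e. in
$$\frac{|\hat j|^2}{2m(\hat\rho)}\le\frac{|\hat j|^2}{m(\rho)+m(\tilde\rho)}\le\frac{|j|^2}{4m(\rho)}+\frac{|\tilde j|^2}{4m(\tilde\rho)}.$$
Where $\rho\ne\tilde\rho$, strict concavity forces $\hat j=0$, and then $j=\tilde j=0$. Where $\rho=\tilde\rho$, the second equality gives $j=\tilde j$. By (1), the endpoints agree.

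To get the first claim in (5), compare $\rho^{n+1}$ with $(1-s)\rho^{n+1}+s\rho$ in (2), use the convexity of $\mathbb W_m^2$, and let $s\downarrow0$. Comparison with $\rho^n$ then gives $\mathbb W_2^2\le C\tau\,\mathbb W_2$. ∎

Fix $\Phi\in C^4$ with $\|\nabla\Phi\|_{C^3}\le K$. The step $\tau$ is always assumed small in terms of $d,m,K$.

Let $0<\varepsilon\le1$. Under (H+), put $m_\varepsilon=m$. Otherwise let $m_\varepsilon$ be the Bernstein polynomial of $m$ of degree $\lceil2/\varepsilon\rceil$. It satisfies (H), with the same $L$, and (H+). Moreover $m_\varepsilon'\to m'$ a.e. and at both endpoints.

The monotone functions $m_\varepsilon(r)/r$ converge pointwise on $[0,1]$ to a continuous function, hence uniformly. The same is true of $m_\varepsilon(r)/(1-r)$. Thus $m_\varepsilon/m\to1$ uniformly on $(0,1)$.

The regularized problem is to minimize, over paths starting at $\rho_0$,

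$$\iint A(\rho,j)+\int\Big(\Phi\rho_1-\frac{\varepsilon\tau}2m_\varepsilon(\rho_1)\Big),\qquad A(r,j)=\frac{|j|^2}{2m_\varepsilon(r)}-\frac\varepsilon2m_\varepsilon(r).\tag{6}$$

Lemma 4 below provides a minimizer; call its endpoint $\rho_1^\varepsilon$. The added terms are bounded by $\varepsilon\tau L\|\rho_0\|_1$, and the actions for $m_\varepsilon$ and $m$ differ by a factor $1+o(1)$. Hence the $\rho_1^\varepsilon$ form a minimizing family in Lemma 3, and

$$\rho_1^\varepsilon\rightharpoonup S_\Phi\rho_0\quad\text{in }L^1\text{ as }\varepsilon\to0.\tag{7}$$

## 3. An entropy inequality for one step

In this section $\varepsilon$ is fixed and we write $m$ for $m_\varepsilon$. The operators $\nabla,\operatorname{div},\Delta$ act in $x$, and $D=(\partial_t,\nabla)$. Set

$$B(r|k)=m(k)+m'(k)(r-k)-m(r)\ge0,$$

$$F(\alpha,\beta)=\sup_{r,j}\{-r\alpha-j\cdot\beta-A(r,j)\}=\max_{0\le r\le1}\Big\{-r\alpha+\tfrac12m(r)(|\beta|^2+\varepsilon)\Big\}.$$

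### The family of potentials

For small $|\sigma|$, the equation $p=\nabla\Phi(x-\sigma p)$ has a unique solution $p(\sigma,x)$, of class $C^3$ with bounded derivatives. The function $Q(\sigma,x)=\Phi(x-\sigma p)+\frac\sigma2|p|^2$ satisfies $\nabla Q=p$ and $Q_\sigma=-\frac12|p|^2$. For $0\le t\le\tau$ and $0\le k\le1$, define

$$\Pi(t,x,k)=Q\big((\tau-t)m'(k),x\big)-\tfrac\varepsilon2(2\tau-t)m'(k),\qquad q=\nabla\Pi,\qquad g=\Pi_k.$$

Differentiation gives

$$\Pi_t=\tfrac12m'(k)(|q|^2+\varepsilon),\qquad g=\tfrac12|m''(k)|\big((\tau-t)|q|^2+\varepsilon(2\tau-t)\big).\tag{8}$$

In particular $\inf g>0$. With $C=C(d,L,K)$, we also have

$$|q|\le K,\qquad g\le\tau|m''|(|q|^2+\varepsilon),\qquad|q-\nabla\Phi|+|\operatorname{div}q-\Delta\Phi|\le C\tau.\tag{9}$$

**Lemma 4.** *Problem (6) has a minimizer $(\rho,j,\rho_1)$. There are compactly supported Lipschitz functions $\kappa_l:[0,\tau]\times\mathbb R^d\to[0,1]$ with the following property. If $\phi_l(t,x)=\Pi(t,x,\kappa_l(t,x))$ and*
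$$G_l=A(\rho,j)+(\rho,j)\cdot D\phi_l+F(D\phi_l)\ge0,$$
*then $\iint G_l\to0$ and $\kappa_l(\tau)\to\rho_1$ in $L^2$ as $l\to\infty$.*

*Proof.* Superscripts $0$ and $1$ denote evaluation at $k=0$ and $k=1$. Put $U(r)=\frac{\varepsilon\tau}2B(r|0)$ and
$$A^0=A(\rho,j)+(\rho,j)\cdot D\Pi^0=\frac{|j+m(\rho)q^0|^2}{2m(\rho)}+\tfrac12B(\rho|0)(|q^0|^2+\varepsilon)\ge0.$$
By (1) with $\psi=\Pi^0$, the cost (6) differs by a constant from $I=\iint A^0+\int U(\rho_1)$.

*Duality.* Consider all triples $(\rho,j,\rho_1)$ with $0\le\rho,\rho_1\le1$ and $I<\infty$. The functional $I$ is convex. Since $|j|^2\le C(1+A^0)$, its sublevel sets are weakly compact in $L^2_{\rm loc}$.

Let $\ell_\psi$ be the right side of (1) minus the left side. A triple with $\ell_\psi=0$ for all $\psi\in C_c^1$ is a path. Indeed $|j|\le C\rho+A^0$, so testing with $e^{-|x|/R}$, applying Gronwall's lemma and letting $R\to\infty$ gives $\rho,j\in L^1$.

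The Lagrangian $I+\ell_\psi$ is convex and lower semicontinuous in the triple and affine in $\psi$. It has compact sublevel sets for $\psi=0$. Under these conditions the lopsided minimax theorem [AE, Ch. 6, §2] gives
$$\min_{\text{paths}}I=\sup_\psi\inf(I+\ell_\psi).$$
The inner infimum is computed pointwise and equals $-J(\psi)$, where
$$J(\psi)=\iint F(D\Pi^0+D\psi)+\int U^*(\psi(\tau))-\int\rho_0\psi(0),\qquad U^*(z)=\max_{0\le r\le1}\big(zr-U(r)\big).$$

*Truncation.* Take a minimizing sequence for $J$. We have $F\ge0=F(D\Pi^0)$, and $U^*=0$ on $(-\infty,0]$. Hence replacing $\psi$ by $\psi_+$ does not increase $J$.

Next replace $\psi$ by $\psi-v$, where $v=(\Pi^0+\psi-\Pi^1)_+$. We have $F(\alpha,\beta)\ge-\alpha$, with equality at $D\Pi^1$. Also, $U^*$ has slope $1$ beyond $U'(1)=\Pi^1(\tau)-\Pi^0(\tau)$. So $J$ decreases by at least
$$-\iint v_t+\int v(\tau)-\int\rho_0v(0)=\int(1-\rho_0)\,v(0)\ge0.$$

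We may therefore assume that $\psi_l$ is Lipschitz and compactly supported, and that $\phi_l=\Pi^0+\psi_l$ lies between $\Pi^0$ and $\Pi^1$. Since $\inf g>0$, we can write $\phi_l=\Pi(t,x,\kappa_l)$ with $\kappa_l$ Lipschitz and compactly supported. Finally $\psi_l(\tau)=U'(\kappa_l(\tau))$, so for the minimizer
$$\iint G_l+\frac{\varepsilon\tau}2\int B\big(\rho_1|\kappa_l(\tau)\big)=I+\ell_{\psi_l}+J(\psi_l)\longrightarrow0.\qquad∎$$

### The inequality

We drop the index $l$. Outside integrals in $dk$, functions of $k$ and their partial derivatives are evaluated at $k=\kappa(t,x)$. Put

$$w=g\nabla\kappa,\qquad B=B(\rho|\kappa),\qquad\bar m=m(\rho)+m(\kappa),\qquad\mathcal D=\frac{B+\bar m|w|^2}{4(K^2+1)\,\tau\,|m''(\kappa)|}.$$

Write $\chi_\rho(x,k)=\mathbf 1_{\{0<k<\rho(x)\}}$, and let $\langle\cdot,\cdot\rangle$ be the integral pairing in $(x,k)$. If $h$ is nondecreasing in $k$, then $\langle h,\chi_\rho\rangle$ is a convex entropy of $\rho$.

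**Proposition 5.** *Let $h(t,x,k)$ and $\nabla h$ be $C^1$ on $[0,\tau]\times\mathbb R^d\times[0,1]$, bounded and with bounded derivatives. Assume $h_k\ge0$, and set $\mathcal Th=h_t-m'q\cdot\nabla h$. Then*

$$\langle h(\tau),\chi_{\rho_1}\rangle-\langle h(0),\chi_{\rho_0}\rangle\le\liminf_{l\to\infty}\iint\big(-h_k\mathcal D+R_1+R_2+R_3+R_4\big),\tag{10}$$

*where*
$$\begin{aligned}R_1&=\int_0^\kappa\big(\mathcal Th+m\,h_k\operatorname{div}q+m\,g\,\Delta h\big)\,dk,&R_2&=(\rho-\kappa)\,\mathcal Th,\\R_3&=B\,q\cdot\nabla h,&R_4&=\big(m(\kappa)-m(\rho)\big)\,w\cdot\nabla h.\end{aligned}$$

*Proof.* By (8), $\phi_t=\frac12m'(\kappa)(|q|^2+\varepsilon)+g\kappa_t$ and $\nabla\phi=q+w$. Define
$$z=j+m(\rho)(q+w),\qquad\Gamma=(\rho-\kappa)\kappa_t+\big(j+m(\kappa)q\big)\cdot\nabla\kappa.$$
Choosing $r=\rho$ in the maximum defining $F$ gives $|z|^2\le2m(\rho)G$. Hence $z\to0$ in $L^1$. Choosing $r=\kappa$ and expanding gives
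$$G\ge g\Gamma+\tfrac12m(\kappa)|w|^2+\tfrac12B(|q|^2+\varepsilon)+\frac{|j+m(\rho)q|^2}{2m(\rho)}.$$
Since $j+m(\rho)q=z-m(\rho)w$, the last term is at least $\frac14m(\rho)|w|^2-G$. Dividing by $g$ and using (9), we obtain

$$\Gamma\le-\mathcal D+2G/g.\tag{11}$$

Now put $\Theta=\int_0^\kappa h\,dk+(\rho-\kappa)h$, with $\rho=\rho_0$ at $t=0$ and $\rho=\rho_1$ at $t=\tau$. Add the following three identities:

- equation (1) with $\psi=h(t,x,\kappa)$;
- the fundamental theorem of calculus in $t$ for $\int\big(\int_0^\kappa h\,dk-\kappa h\big)\,dx$;
- the identity $0=\iint\operatorname{div}\big(\int_0^\kappa m\,h_k\,q\,dk\big)$.

The result is
$$\Big[\int\Theta\Big]_0^\tau=\iint\Big\{h_k\Gamma+\int_0^\kappa\big(h_t+m\operatorname{div}(h_kq)\big)\,dk+(\rho-\kappa)h_t+j\cdot\nabla h\Big\}.$$

Into this we substitute
$$j=-m(\kappa)q-m'(\kappa)(\rho-\kappa)q+Bq-m(\kappa)w+\big(m(\kappa)-m(\rho)\big)w+z.$$
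Since $q_k=\nabla g$ and $m(0)=0$, integration by parts in $k$ and in $x$ gives, respectively,
$$\int_0^\kappa m\,q\cdot\nabla h_k\,dk=m(\kappa)\,q\cdot\nabla h-\int_0^\kappa(m'q+m\nabla g)\cdot\nabla h\,dk,$$
$$-\int m(\kappa)\,w\cdot\nabla h\,dx=\int\!\int_0^\kappa m\,(\nabla g\cdot\nabla h+g\Delta h)\,dk\,dx.$$
Therefore
$$\Big[\int\Theta\Big]_0^\tau=\iint\big(h_k\Gamma+R_1+R_2+R_3+R_4+z\cdot\nabla h\big).$$

Because $h_k\ge0$, we have $\int\Theta(0)\le\langle h(0),\chi_{\rho_0}\rangle$. At the final time,
$$\Big|\int\Theta(\tau)-\langle h(\tau),\chi_{\rho_1}\rangle\Big|\le\|h_k\|_\infty\|\rho_1-\kappa(\tau)\|_2^2\to0.$$
Now (10) follows from (11), $\iint G\to0$ and $\inf g>0$. ∎

## 4. Comparison of one step with kinetic transport

### Mollified profiles

We mollify in the variables $(x,\log k)$. Let $\omega$ be a smooth probability density supported in the unit ball of $\mathbb R^{d+1}$. For $0<\delta\le1$, set
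$$\mathcal M\nu(x,k)=\int\omega(y,z)\,\nu(x+\delta y,ke^{\delta z})\,dy\,dz,\qquad k>0.$$
The operator $\mathcal M$ commutes with $Z=(\nabla,k\partial_k)$.

Let $u\in BV(\mathbb R^d;[0,1])$ and $f=\mathcal M\chi_u$. Then $f$ is smooth and $f_k\le0$. By the coarea formula, $Z\chi_u$ is a measure of mass at most $\|u\|_{BV}$. The usual convolution estimates give, in $L^1(dx\,dk)$,

$$\begin{gathered}\|f-\chi_u\|_1\le C\delta\|u\|_{BV},\qquad\|Z^if\|_1\le C\delta^{1-i}\|u\|_{BV}\quad(i=1,2),\\\|Z\mathcal M(\chi_u-\chi_v)\|_1\le C\delta^{-1}\|u-v\|_1.\end{gathered}\tag{12}$$

For pointwise bounds, put
$$E(x,k)=\delta^{-d}\big|\{y:|y-x|<2\delta,\ u(y)>k/6\}\big|,\qquad\bar u(x)=\int_0^\infty E(x,k)\,dk.$$
Then $E\le C$, $kE\le\bar u$ and $\|\bar u\|_1\le C\|u\|_1$. Differentiating the kernel gives, for $i=0,1,2$,

$$|Z^if|(x',k')\le C\delta^{-i}E(x,k)\qquad\text{if }|x'-x|\le\delta,\ k'\ge k/2.\tag{13}$$

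### The estimate

Define the kinetic vector field and its derivative operator by
$$b=\big(-m'(k)\nabla\Phi,\ m(k)\Delta\Phi\big),\qquad X^\Phi=b\cdot\nabla_{x,k}.$$
We use the functional
$$\mathcal L_f(\rho)=-\langle f,\chi_\rho\rangle+\lambda\int\eta(\rho),$$
with one of two choices of parameters.

- **Case A (for the rate).** (H+) holds, $\delta=\sqrt\tau$ and $\lambda=\sqrt\tau/\theta$, where $\theta=\theta(d,m,K)$ is a small constant. The function $\eta$ is given by $\eta''=m^{-1/2}$ and $\eta(0)=\eta'(0)=0$.
- **Case B (general $m$).** The scale $\delta$ is fixed and $u$ is supported in $\{|x|\le R\}$. We take $\lambda=\sqrt\tau$ and $\eta(r)=m'(0)r-m(r)$.

In both cases $\eta$ is convex and Lipschitz, with $0\le\eta(r)\le Cr$.

**Proposition 6.** *Suppose $\|u\|_{BV}+\|\rho_0\|_1\le M$. For small $\tau$,*

$$\mathcal L_f(S_\Phi\rho_0)\le\mathcal L_f(\rho_0)-\tau\langle X^\Phi f,\chi_{\rho_0}\rangle+\tau\,r_\tau.\tag{14}$$

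*In Case A, $r_\tau\le C(d,m,K)\,M\sqrt\tau$. In Case B, $r_\tau\to0$ as $\tau\to0$, at a speed depending only on $d,m,K,M,\delta,R$.*

*Proof.* We work with problem (6). Until Step 4, $m$ stands for $m_\varepsilon$, also in $b$ and $X=X^\Phi$. We regularize $\eta$ by taking $\eta''=(m+\varepsilon)^{-1/2}$ in Case A and $\eta''=|m''|$ in Case B, always with $\eta(0)=\eta'(0)=0$.

In both cases write $\theta=\tau/(\lambda\delta)$. In Case B this tends to $0$ with $\tau$, so in both cases $\theta$ is as small as we need. The constants $C,c$ below do not depend on $\tau,\delta,\theta,\varepsilon,l$. Since $|m''|\le C\eta''$,

$$\eta''\mathcal D\ge\frac c\tau\big(B+\bar m|w|^2\big).\tag{15}$$

In Case A we also have

$$\mathcal D\ge\frac c\tau\big((\rho-\kappa)^2+\bar m|w|^2\big).\tag{16}$$

**Step 1: the test function.** With $s=\tau-t$, put
$$Y_s(x,k)=(x,k+\varepsilon)+s\,b(x,k),\qquad\tilde f=f\circ Y_s,\qquad h=-\tilde f+\lambda\eta'.$$
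For small $\tau$, the map $Y_s$ moves $x$ by at most $\delta$, and its last coordinate is at least $k/2+\varepsilon$. So $h$ has the regularity required in Proposition 5. Define
$$f_1=|Zf|\circ Y_s,\qquad f_2=\big(|Zf|+|Z^2f|\big)\circ Y_s,\qquad\gamma=(1+s\,m'\Delta\Phi)\,|f_k|\circ Y_s\ge0.$$
By (13), $f_i\le C\delta^{-i}E$. The chain rule and $m(k)\le Lk$ give

$$k\gamma+|\nabla\tilde f|\le Cf_1,\qquad|\Delta\tilde f|\le Cf_2,\qquad|\tilde f_k+\gamma|\le C\tau|m''|f_1.\tag{17}$$

The last bound is at most $C\theta\lambda\eta''$. Thus, for small $\theta$,

$$h_k\ge\gamma+\tfrac\lambda2\eta''.\tag{18}$$

We have $\tilde f_t=-b\cdot(\nabla_{x,k}f)\circ Y_s$ and $\nabla\tilde f=(\nabla f)\circ Y_s+O(\tau f_1)$. Together with (9), these give

$$|\mathcal Th|=|\mathcal T\tilde f|\le Ck\gamma+C\tau f_1.\tag{19}$$

Next, $(\partial_t+X)\tilde f=s\,(Xb)\cdot(\nabla_{x,k}f)\circ Y_s$. The spatial part of $Xb$ is $O(1+|m''|)$, and its last component is $O(k)$. Using (9) and (17), we obtain

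$$\big|\mathcal T\tilde f+m\tilde f_k\operatorname{div}q+mg\Delta\tilde f\big|\le C\tau(1+|m''|)f_2.\tag{20}$$

Let $N=\sup_{0\le s\le\tau}\int\!\int_0^1(1+|m''|)f_2\,dk\,dx$. In Case A, the maps $Y_s$ are uniformly bi-Lipschitz, so (12) gives $N\le CM/\delta$. In Case B, (13) and $\int_0^1|m''|\le2L$ give $N\le C\delta^{-2}(R+2)^d$.

**Step 2: the terms $R_1$ and $R_3$.** We claim that

$$\int_0^\kappa m\eta''\,dk\le C\rho+C\tau\eta''\mathcal D.\tag{21}$$

In Case A, the left side is bounded both by $C\kappa$ and by $C\kappa^2\eta''(\kappa)$. Use the first bound if $\kappa\le2\rho$. Otherwise $\kappa\le2|\kappa-\rho|$, and the second bound and (16) apply. In Case B, the left side is at most
$$L\int_0^\kappa k|m''|\,dk=L\,B(0|\kappa)\le L(B+2L\rho),$$
and (15) applies.

By (20) and (21), for small $\tau$ and a.e. $t$,
$$\int R_1\,dx\le C\tau N+C\lambda M+\frac\lambda8\int\eta''\mathcal D\,dx.$$
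Since $|\nabla h|\le C\delta^{-1}E$, (15) gives
$$|R_3|\le C\delta^{-1}B\le C\theta\lambda\eta''\mathcal D\le\tfrac\lambda8\eta''\mathcal D.$$

**Step 3: the terms $R_2$ and $R_4$.** We repeatedly use $(\rho+\kappa)E(x,\kappa)\le C(\rho+\bar u)$ and $\bar m\le L(\rho+\kappa)$.

*Case A.* By (19), (16) and Young's inequality,
$$|R_2|\le\gamma\mathcal D+C\tau\kappa^2\gamma+C\tau(\rho+\kappa)f_1\le\gamma\mathcal D+C\frac\tau\delta(\rho+\bar u).$$
Where $\bar m\ge\varepsilon$, we have $\eta''\ge(2\bar m)^{-1/2}$. Then (16) gives $\tau\eta''\mathcal D\ge c|\rho-\kappa||w|$, so $|R_4|\le C\theta\lambda\eta''\mathcal D$. Where $\bar m<\varepsilon$, we have $\eta''\ge(2\varepsilon)^{-1/2}$, so
$$|R_4|\le C\delta^{-1}\bar m|w|E\le C\delta^{-1}\big(\eta''\bar m|w|^2+\sqrt\varepsilon\,\bar mE^2\big).$$
In both regions,
$$|R_4|\le\tfrac\lambda8\eta''\mathcal D+C\delta^{-1}\sqrt\varepsilon\,(\rho+\bar u).$$

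*Case B.* Fix $\beta>0$. Concavity gives $B(r|k)\ge2m(\frac{r+k}2)-m(r)-m(k)$. The mobilities $m_\varepsilon$ converge uniformly to a strictly concave function. Hence $|\rho-\kappa|\le\beta+C_\beta B$ for all small $\varepsilon$. By (19) and (15), once $\tau$ is small in terms of $\beta$ and $\delta$,
$$|R_2|\le C\delta^{-1}E\,|\rho-\kappa|\le\tfrac\lambda8\eta''\mathcal D+C\delta^{-1}\beta\,\mathbf 1_{\{|x|\le R+2\}}.$$
By (15) and Young's inequality,
$$|R_4|\le C\delta^{-1}\bar m|w|E\le\tfrac\lambda8\eta''\mathcal D+\frac{C\tau}{\lambda\delta^2}(\rho+\bar u).$$

**Step 4: conclusion.** By (18), the term $-h_k\mathcal D$ in (10) absorbs all the multiples of $\mathcal D$ found above. Taylor's formula gives
$$\big\|f\circ Y_\tau-f\circ Y_0-\tau\,b\cdot(\nabla_{x,k}f)\circ Y_0\big\|_1\le C\tau^2N.$$

Now let $\varepsilon\to0$. By (13) and dominated convergence, $f\circ Y_0\to f$ and $b\cdot(\nabla_{x,k}f)\circ Y_0\to X^\Phi f$ in $L^1(\mathbb R^d\times(0,1))$. The regularized quotients $\eta(r)/r$ converge uniformly. The functional $\mathcal L_f$ is convex and $L^1$-continuous, hence weakly lower semicontinuous.

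Thus (7) and (10) give (14). In Case A,
$$r_\tau\le CM(\tau/\delta+\lambda).$$
In Case B,
$$r_\tau\le C\Big((R+2)^d\big(\tau\delta^{-2}+\beta\delta^{-1}\big)+M\lambda+\frac{M\tau}{\lambda\delta^2}\Big).$$
Since $\beta$ is arbitrary, both claims follow. ∎

## 5. Convergence and rate

Call $P$ *admissible* if $\|\nabla P(t)\|_{C^3}\le K$ for all $t$, and $t\mapsto\nabla P(t)$ is Lipschitz into $C_b^2$. We use the classical theory of (4) for a prescribed admissible $P$ (see [Kr], and [KR] for Lipschitz fluxes):

- Every datum $u_0\in L^1(\mathbb R^d;[0,1])$ has a unique entropy solution.
- Solutions conserve mass, are $L^1$-contractive, and propagate with finite speed.
- If $u_0\in BV$, then on $[0,T]$ we have $\|u(t)\|_{BV}\le C\|u_0\|_{BV}$ and $\|u(t)-u(t')\|_1\le C\|u_0\|_{BV}|t-t'|$.

**Proposition 7.** *Let $u$ be an entropy solution with admissible potential $P$ and datum $u_0$. Let $\rho^{n+1}=S_{\Phi_n}\rho^n$, where $\|\nabla\Phi_n\|_{C^3}\le K$. Suppose $\|u_0\|_{BV}+\|\rho^0\|_1\le M$. Then, for $t_n\le T$,*

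$$\|u(t_n)-\rho^n\|_1\le\|u_0-\rho^0\|_1+C\sum_{i<n}\int_{t_i}^{t_{i+1}}\|\nabla P(t)-\nabla\Phi_i\|_{C^1}\,dt+e_\tau.\tag{22}$$

*Here $C=C(d,m,K,M,T)$, and $e_\tau\to0$ as $\tau\to0$, uniformly in $n$ and in the choice of the $\Phi_i$. Under (H+), $e_\tau\le C\sqrt\tau$.*

*Proof.* Under (H+) we use Case A. Otherwise we use Case B. In that case we may assume that $u_0$ has compact support, by multiplying it by $1$-Lipschitz cutoffs and using the $L^1$ contraction.

Put $f(t)=\mathcal M\chi_{u(t)}$. Combining the equation and the inequality in (4) gives, in distributions in $(t,x,r)$,
$$\int_0^r(\partial_t\chi_u+X^P\chi_u)\,dk=\partial_t(u\wedge r)-\operatorname{div}\big(m(u\wedge r)\nabla P\big)+\mathbf 1_{\{u>r\}}m(r)\Delta P\ge0.$$
Here
$$X^P\chi_u=\hat b\cdot Z\chi_u,\qquad\hat b=\Big(-m'(k)\nabla P,\ \frac{m(k)}k\Delta P\Big).$$
This is a well-defined finite measure at each time. Indeed, by the coarea formula, $|\nabla\chi_u|$ does not charge the countably many levels where $m'$ jumps.

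Nonnegativity of all primitives $\int_0^r\,dk$ is preserved by translations in $x$ and dilations in $k$, and therefore by $\mathcal M$. Integrating in time and choosing $r=\rho^n(x)$, we get

$$\Big\langle f(t_{n+1})-f(t_n)+\int_{t_n}^{t_{n+1}}\mathcal M(X^P\chi_u)\,dt,\ \chi_{\rho^n}\Big\rangle\ge0.\tag{23}$$

Let $c_\delta(t)$ be the norm of the commutator $\mathcal M(X^P\chi_u)-X^Pf$ in $L^1(\mathbb R^d\times(0,1))$. Since $\mathcal M$ commutes with $Z$,
$$c_\delta(t)\le C\sum_{i=1}^{d+1}\int\operatorname{osc}_\delta\hat b_i\ d|Z_i\chi_{u(t)}|.$$
Here $\operatorname{osc}_\delta$ is the oscillation over the $\delta$-neighbourhood in $(x,\log k)$, restricted to $k\le1$. Under (H+), $\hat b$ is Lipschitz, so $c_\delta\le C\delta$. In general, $\hat b_i$ is bounded and is continuous $|Z_i\chi_u|$-a.e. Hence $\int_0^Tc_\delta\,dt\to0$ as $\delta\to0$.

Set $y_n=\mathcal L_{f(t_n)}(\rho^n)$. Apply (14) with the profile $f(t_{n+1})$, then (23), then (12):

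$$\begin{aligned}y_{n+1}-y_n&\le\tau r_\tau+\int_{t_n}^{t_{n+1}}\big\|\mathcal M(X^P\chi_u)-X^{\Phi_n}f(t_{n+1})\big\|_{L^1(\mathbb R^d\times(0,1))}\,dt\\&\le\tau r_\tau+\int_{t_n}^{t_{n+1}}\Big(c_\delta(t)+C\|\nabla P(t)-\nabla\Phi_n\|_{C^1}+C\frac\tau\delta\Big)\,dt.\end{aligned}$$

Since $\langle\chi_u,\chi_\rho\rangle=\int u\wedge\rho$ and mass is conserved,
$$2y_n=\|u(t_n)-\rho^n\|_1-\|u_0\|_1-\|\rho^0\|_1+O(\delta+\lambda).$$
Summing over the steps gives (22), with
$$e_\tau\le C\Big(\delta+\lambda+\frac\tau\delta+r_\tau+\int_0^Tc_\delta\,dt\Big).$$
In Case A this is $O(\sqrt\tau)$. In Case B, let $\tau\to0$ and then $\delta\to0$. ∎

**Proof of Theorem 1, parts 1–3.** By (5) and the Arzelà–Ascoli theorem, a subsequence of $\rho_\tau$ converges in $\mathbb W_1$, locally uniformly in time, to a Lipschitz curve $\bar\rho$. The potential $P=V+W*\bar\rho$ is admissible, and the sum in (22) tends to $0$.

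Let $u$ be the entropy solution with potential $P$ and datum $\rho^0$. Apply Proposition 7 to the solution with potential $P$ and an arbitrary datum $v_0\in BV(\mathbb R^d;[0,1])$. With the $L^1$ contraction, this gives
$$\limsup_{\tau\to0}\ \sup_{t\le T}\|\rho_\tau(t)-u(t)\|_1\le2\|\rho^0-v_0\|_1.$$
The right side can be made arbitrarily small. So the convergence is strong and $\bar\rho=u$. This proves part 1.

If $W=0$, uniqueness is classical. Now let $\rho^0\in BV$, and let $u$ be any entropy solution of (3) with this datum. By the equation, $u$ is $\mathbb W_1$-Lipschitz in time, so $P=V+W*u$ is admissible. For $t\in[t_i,t_{i+1}]$,
$$\|\nabla P(t)-\nabla\Phi_i\|_{C^1}\le C\|u(t_{i+1})-\rho^{i+1}\|_1+C\tau.$$
The discrete Gronwall lemma applied to (22) yields
$$\sup_{t\le T}\|\rho_\tau(t)-u(t)\|_1\le C(e_\tau+\tau).$$
This proves parts 2 and 3. ∎

## 6. Contraction and optimality

**Proof of Theorem 2.** Apply Lemma 4, with $\Phi=V$, to both data. The definition of $F$ gives
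$$G\ge A(\rho,j)-A(\tilde\rho,\tilde j)+(\rho-\tilde\rho,j-\tilde j)\cdot D\phi.$$
Adding the symmetric inequality, we find
$$(\rho-\tilde\rho,j-\tilde j)\cdot D(\phi-\tilde\phi)\le G+\tilde G.$$
Let $H:\mathbb R\to[0,1]$ be Lipschitz, nondecreasing, and zero on $(-\infty,0]$. Test the difference of the continuity equations with $H(\phi-\tilde\phi)$:

$$\int(\rho_1^\varepsilon-\tilde\rho_1^\varepsilon)\,H\big(\phi(\tau)-\tilde\phi(\tau)\big)\le\int(\rho_0-\tilde\rho_0)_++\operatorname{Lip}(H)\iint(G+\tilde G).\tag{24}$$

As $l\to\infty$, the argument of $H$ converges in $L^2$ to $\frac{\varepsilon\tau}2\big(m_\varepsilon'(\tilde\rho_1^\varepsilon)-m_\varepsilon'(\rho_1^\varepsilon)\big)$. This function has the sign of $\rho_1^\varepsilon-\tilde\rho_1^\varepsilon$. Let $H\uparrow\mathbf 1_{(0,\infty)}$, and then let $\varepsilon\to0$ using (7) and weak lower semicontinuity. ∎

**Proof of Theorem 1, part 4.** We show that the scheme damps oscillations of wavelength $\ell=\sqrt\tau$ which the equation preserves. Şabac [S] used oscillating data for the same purpose for monotone difference schemes.

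*Claim.* There is an absolute constant $C_1\ge1$ with the following property. Let $0<\alpha\le1$ and $0\le a,c\le\alpha\ell$, and let $\tau$ be small. Put $\mu=C_1\alpha^2\ell$. Then

$$\rho_0\le\tfrac12+c+a\cosh\tfrac\ell2\,\cos\tfrac x\ell\quad\Longrightarrow\quad S\rho_0\le v:=\tfrac12+c+2\mu\tau+a\cos\tfrac x\ell.\tag{25}$$

To prove it, we construct a barrier. Set
$$\xi=2a\ell\sinh\frac{\tau-t}{2\ell}\cos\frac x\ell+(c+\mu\tau)(\tau-t)+\frac\mu2(\tau^2-t^2).$$
Then $\xi_{tt}+\frac14\xi_{xx}=-\mu$. For $\tau$ small in terms of $C_1$, we have $|\xi_t|\le3\alpha\ell$ and $|\xi_x|\le2\alpha\tau$, and all second derivatives of $\xi$ are bounded by $2\alpha$. Define
$$\tilde\phi=-x+\xi+\varepsilon\tau\big(v-\tfrac12\big),\qquad\tilde\rho=\frac12-\frac{\xi_t}{\tilde\phi_x^2+\varepsilon},\qquad\tilde j=-m(\tilde\rho)\tilde\phi_x.$$
These satisfy $\tilde\phi_t=\frac12m'(\tilde\rho)(\tilde\phi_x^2+\varepsilon)$, so their gap $\tilde G$ vanishes.

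At $\varepsilon=0$ we have $\tilde\rho(\tau)=v$ and, with absolute implied constants,
$$\tilde\rho_t+\tilde j_x=-\xi_{tt}-\tfrac14\xi_{xx}+O(|D\xi||D^2\xi|)=\mu+O(\alpha^2\ell),$$
$$\tilde\rho(0)=\tfrac12+c+a\cosh\tfrac\ell2\cos\tfrac x\ell+\mu\tau+O(\alpha^2\ell\tau).$$
Choose $C_1$ large. Then $\tilde\rho_t+\tilde j_x$ and $\tilde\rho(0)-\rho_0$ are bounded below by positive constants, and they remain so for small $\varepsilon>0$.

Here $\Pi^0=-x-\frac12(\tau-t)-\frac\varepsilon2(2\tau-t)\le\tilde\phi$. So $H(\phi-\tilde\phi)$ is nonnegative and compactly supported, and the proof of (24) applies to this supersolution. Moreover $\phi(\tau)-\tilde\phi(\tau)=\varepsilon\tau(\kappa(\tau)-v)$. Since $v\ge\frac14$, the sets $\{\kappa_l(\tau)>v\}$ have uniformly bounded measure. Passing to the limit as before gives
$$\int_{\{\rho_1^\varepsilon>v\}}\big(\rho_1^\varepsilon-\tilde\rho(\tau)\big)\le0.$$
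Since $\tilde\rho(\tau)=v+O(\varepsilon)$, it follows that $\int(\rho_1^\varepsilon-v)_+\le C\varepsilon\|\rho_0\|_1$. Now (7) proves (25).

*The example.* Fix $\alpha=1/(200C_1)$. Take $\zeta\in C_c^\infty(\mathbb R;[0,1])$ with $\zeta=1$ on $[0,1]$ and $|\zeta'|\le\frac14$. The data
$$\rho^0=\zeta(x)\big(\tfrac12+\alpha\ell\cos(x/\ell)\big)$$
are bounded in $BV$ uniformly in $\tau$.

Apply (25) for $1/\tau$ steps. Each step divides the amplitude by $\cosh(\ell/2)$, and the constant term grows by $2\mu=\alpha\ell/100$ in total. Since $\cosh(\ell/2)^{-1/\tau}\to e^{-1/8}<0.89$, for small $\tau$ we get
$$\rho_\tau(1)\le k_*:=\tfrac12+0.9\,\alpha\ell.$$

On the other hand, $\|\partial_x\rho^0\|_\infty<\frac12$. So the solution of $u_t+(u(1-u))_x=0$ is classical up to time $1$, and it conserves $\int(u-k_*)_+$. Therefore
$$\|\rho_\tau(1)-u(1)\|_1\ge\int(\rho^0-k_*)_+\ge\alpha\ell\int_0^1\big(\cos(x/\ell)-0.9\big)_+\,dx.$$
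The last integral tends to a positive constant as $\tau\to0$. Since $\ell=\sqrt\tau$, this proves part 4. ∎
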